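\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{C_{\mathrm{Strat}}}
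\newcommand{\supp}{\operatorname{supp}}

\title[Stochastic thin-film equations without slip]{Droplet solutions to stochastic thin-film equations without slip: existence and motion of the contact line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 76A20, 35K65, 35R35}
\keywords{stochastic thin-film equation, no-slip condition, contact line, finite speed of propagation, entropy estimates}

\begin{document}

\begin{abstract}
We construct global martingale solutions to stochastic thin-film equations with the no-slip mobility $u^3$ and a compactly supported droplet as initial datum. The result covers pure Stratonovich noise and any nonnegative multiple $S$ of an additional porous-medium term. The solutions are limits of films with a vanishing precursor layer and solve the equation in the free-boundary sense. Their support is an interval whose end points are continuous and monotone in time. If $S$ exceeds a universal multiple of the noise intensity, the contact line moves despite the no-slip condition, and the droplet covers the periodic substrate in almost surely finite time. The known energy and entropy estimates both fail for this problem. We replace them by entropies weighted with the cumulative mass.
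\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stochastic thin-film equations
\begin{equation}\label{eq:stfe}
du+(u^nu_{xxx})_x\,dt-(\Cs+S)(u^{n-2}u_x)_x\,dt=\sum_{k\in\Z}(\sigma_ku^{n/2})_x\,dB_k
\end{equation}
on $\T=\R/\Z$ in the case $n=3$. The constant $\Cs$ is the Stratonovich correction. Thus $S=0$ is the Stratonovich equation, and $S>0$ is the class considered by Gr\"un and Klein \cite{GK1,GK2,GK3}. The exponent $n=3$ expresses that the liquid does not slip on the substrate. It is the case for which the model was derived \cite{DMS,GMR}, and the purpose of \cite{DMS} was to describe the spreading of a droplet. Our goal is to construct such droplets and to decide whether they spread.

The existence theory began with $n=2$ \cite{FG,GG,GK0}. For $n=3$, solutions are known if the entropy is finite, which excludes dry regions \cite{DGGG}, or if a repulsive potential keeps the film positive \cite{AS}. The recent construction for white noise in \cite{GOS} does not cover contact lines either. Compactly supported data with nonlinear noise have been treated for $n\in(2,3)$. Dareiotis, Gess, Gnann and Sauerbrey \cite{DGGS} and Sauerbrey \cite{Sa} obtained very weak solutions for $S=0$. Gr\"un and Klein obtained energy-dissipating solutions \cite{GK2} and proved finite speed of propagation \cite{GK3}, under a lower bound on $S$ of order $\Cs/(3-n)$. We know of no existence result for \eqref{eq:stfe} with $n=3$ and a contact line.

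Both estimates behind these results break down at $n=3$. The $\alpha$-entropies $\int u^{\alpha+1}$ of \cite{BBD} are dissipated for $\alpha<2-n$ and are finite on droplets for $\alpha>-1$, so no exponent is left. In It\^o's formula for the energy $\frac12\int u_x^2$ one meets the term
\[
\Big(\tfrac14\Cs(n-2)^2-\tfrac13S(n-2)(3-n)\Big)\int u^{n-4}u_x^4\,dx .
\]
For $n=3$ its coefficient is positive for every $S$, and the integral is infinite on a wedge. This logarithmic divergence is of the same kind as the no-slip paradox \cite{HS}, by which a moving contact line dissipates energy at an infinite rate. Without noise, Bertozzi and Pugh \cite{BP} showed that a porous-medium term can produce spreading at $n=3$; see also \cite{U}, and \cite{DG} for singular potentials. Their solutions dissipate energy, and that information is not available here.

We prove two results.
\begin{itemize}
\item For $n=3$ and every $S\ge0$, approximations with a precursor film converge, along subsequences, to a global droplet solution. Its contact points never recede and never jump (Theorem~\ref{thm:exist}).
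\item If $S>0$ exceeds a universal multiple of the noise intensity, every such limit covers $\T$ in finite time, almost surely (Theorem~\ref{thm:spread}).
\end{itemize}
The equation is tested in the wetted region, with vanishing height and vanishing mass flux at the contact points. We do not prove that the flux is integrable up to these points, and we make no claim about uniqueness. Whether the contact line moves when $S=0$ remains open.

The main new tool is the functional
\begin{equation}\label{eq:key}
\int m^{2b/3}\,u^{-b}\,dx,\qquad m(x)=\int_{-\infty}^xu ,\qquad 0<b\ll1 .
\end{equation}
The weight vanishes in front of the droplet and travels with the contact line. We show that \eqref{eq:key} is dissipated by the thin-film operator. Since $2\cdot\frac23>1$, the dissipation is finite on wedges. Since $\frac23<1$, the functional controls the length of the support, so finite speed of propagation follows without a global energy estimate. For the second result we use a related functional, adapted to the slope $(2S\log(1/y))^{1/2}$ that a resting droplet would develop at distance $y$ from the contact point. Spatially weighted entropies were used to prove front motion for $n<3$ by Fischer \cite{F}, and logarithmic corrections for $n=3$ were analysed by Giacomelli and Otto \cite{GO}. Our integrations by parts are in the spirit of \cite{JM}. The regularization by a potential follows \cite{GK2}, and the idea of paying for energy production with entropy dissipation is from \cite{DGGG,AS}.

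Section~\ref{sec:prel} contains the assumptions, the notion of solution and the approximations. Section~\ref{sec:exist} proves existence, and Section~\ref{sec:spread} treats the motion of the contact line. Appendix~\ref{app:aux} collects two auxiliary inequalities. Appendix~\ref{app:approx} proves the basic properties of the approximations.

\smallskip\noindent\textbf{Notation.} Functions on $\T$ are identified with periodic functions on $\R$. Constants $c,C$ do not depend on the approximation parameter $\delta$. The letter $\gamma$ denotes an arbitrarily small constant from Young's inequality, and $\cM$ denotes a continuous local martingale. We write $X_\delta=O_\PP(a_\delta)$ if $\lim_{N\to\infty}\limsup_{\delta\to0}\PP(X_\delta>Na_\delta)=0$, and $o_\PP(1)$ for convergence to zero in probability.

\section{Preliminaries}\label{sec:prel}

From now on $n=3$ and $S\ge0$. We assume:
\begin{itemize}
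\item[(A1)] The $B_k$ are independent Brownian motions and $\sigma_k=\lambda_kg_k$, where $g_0=1$, $g_k=\sqrt2\sin2\pi kx$ and $g_{-k}=\sqrt2\cos2\pi kx$ for $k\ge1$. Moreover $\lambda_k=\lambda_{-k}$ and $\sum k^4\lambda_k^2<\infty$.
\item[(A2)] The datum $u_0\in H^1(\T)$ is deterministic and nonnegative. We have $\{u_0>0\}=(x_-,x_+)+\Z$ with $0<x_+-x_-<1$, and $\int_{x_-}^{x_+}u_0^{-b}\,dx<\infty$ for some $b>0$.
\end{itemize}
By (A1), the sums $\nu=\sum\sigma_k^2$ and $\nu_1=\sum(\sigma_k')^2$ are constants, $\sum\sigma_k\sigma_k'=0$, and $\Cs=\frac98\nu$. The last condition in (A2) holds whenever $u_0$ vanishes to finite order at $x_\pm$. We put $M=\int_\T u_0$.

\begin{definition}\label{def:sol}
A \emph{droplet solution} consists of a stochastic basis with Brownian motions $B_k$, a stopping time $\tau\in(0,\infty]$, and continuous adapted processes $s_-,s_+$ with values in $\R$ and $m$ with values in $L^1_{loc}(\R)$. The function $m(t,\cdot)$ is nondecreasing, $m(t,x+1)=m(t,x)+M$, and the film height is $u=m_x$. Put
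\[
\cO(t)=(s_-(t),s_+(t))+\Z\quad\text{for }t\le\tau,\qquad\cO(t)=\R\quad\text{for }t>\tau .
\]
Almost surely the following holds.
\begin{enumerate}
\item $u(0)=u_0$ and $s_\pm(0)=x_\pm$. The functions $s_+$ and $-s_-$ are nondecreasing, and $s_+-s_-\le1$, with equality for $t\ge\tau$.
\item $u\in L^2_{loc}([0,\infty);H^1(\T))$. For $t<\tau$ we have $m=0$ on $(s_+-1,s_-)$ and $0\le m\le M$ on $(s_-,s_+)$.
\item $u$ is continuous on $\cO=\{(t,x):x\in\cO(t)\}$, and $u(t)>0$ a.e.\ in $\cO(t)$ for every $t$. On compact rectangles in $\cO$ we have $u\in L^\infty_tH^1_x$, $u_{xxx}\in L^2_{loc}(\{u>0\})$ and $\iint_{\{u>0\}}u^3u_{xxx}^2<\infty$.
\item If $\psi\in C_c^\infty(\R)$, $t_1\le t$ and $\supp\psi\subset\cO(t_1)$, then
\begin{align*}
\int(m(t)-m(t_1))\psi\,dx={}&-\int_{t_1}^t\!\int_{\{u>0\}}\big(u^3u_{xxx}-(\Cs+S)uu_x\big)\psi\,dx\,ds\\
&+\sum_k\int_{t_1}^t\!\int\sigma_ku^{3/2}\psi\,dx\,dB_k .
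\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}
With $\psi=\phi_x$, property (4) is the weak formulation of \cite{GK2} for test functions $\phi$ that are locally constant near the dry set. After time $\tau$ all test functions are admissible. Property (2) says that the height vanishes at the contact points for almost all times and that no mass passes through them. On a null set of times, $u(t)$ is only known to be a measure at the contact points, as in \cite{DGGS}.
\end{remark}

\subsection{Approximate solutions}
For small $\delta>0$ put $\eps=\delta^{10}$ and $L=\log(1/\delta)$. Choose smooth $u_0^\delta$, bounded in $H^1$, with $u_0+\delta\le u_0^\delta\le u_0+2\delta$. Let $M_\delta$ be its mass. We keep only the modes $|k|\le1/\delta$ of the noise and continue to write $\nu,\nu_1$ for the truncated sums. Let $u=u^\delta$ solve
\begin{equation}\label{eq:approx}
du+(uv)_x\,dt=\sum_k(\sigma_ku^{3/2})_x\,dB_k,\qquad v=u^2u_{xxx}-\big(\tfrac98\nu+S+\eps u^{-3}\big)u_x,
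\end{equation}
with $u(0)=u_0^\delta$. The $\eps$-term comes from the potential $\frac\eps{12}u^{-3}$. We write $\fp=-u_{xx}-\frac\eps4u^{-4}$ for the pressure. Fix $x_*\in(x_+-1,x_-)$ and define $m=m^\delta$ by
\begin{equation}\label{eq:m}
dm=-uv\,dt+\sum_k\sigma_ku^{3/2}\,dB_k,\qquad m(0,x)=\int_{x_*}^xu_0^\delta .
\end{equation}
Then $m_x=u$ and $m(t,x+1)=m(t,x)+M_\delta$. Throughout we use
\[
D=u\,\partial_x,\qquad d\mu=\frac{dx}u,\qquad p=u_x,\qquad r=Dp=uu_{xx},\qquad v_0=u^2u_{xxx}=Dr-pr .
\]
We write $f\simeq g$ if $f-g$ is of the form $DJ$, and $f\preceq g$ if $f\le g+DJ$. Note that $\int DJ\,d\mu=0$ for periodic or compactly supported $J$. Finally, let
\begin{gather*}
A=\int_\T(r^2+p^4)\,d\mu,\\
\cR=\int_\T\Big(\eps\delta^{-2}(1+u^{-3})+\eps^2u^{-5}+\eps\delta^{-1}(u^{-2}+u^{-3})|u_x|\Big)dx .
\end{gather*}
The next lemma is proved in Appendix~\ref{app:approx}.

\begin{lemma}\label{lem:crude}
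Equation \eqref{eq:approx} has a unique global, positive, spatially smooth solution. For each $T$,
\[
\int_0^TA\,dt=O_\PP(L^2),\qquad\int_0^T\cR\,dt=o_\PP(1),\qquad\sup_{t\le T}\int_\T u^{-1}dx=O_\PP(\delta^{-1}),
\]
and $\PP(\sup_{[0,T]\times\T}u\ge\delta^{-1/16})\to0$.
\end{lemma}

\subsection{It\^o's formula and three identities}
Let $F(x,m,u)$ be smooth and such that the integrand below is periodic or compactly supported in $x$. It\^o's formula for \eqref{eq:approx} and \eqref{eq:m}, followed by one integration by parts, gives $d\int F\,dx=\int\cL F\,d\mu\,dt+d\cM$, where
\begin{equation}\label{eq:ito}
\begin{aligned}
\cL F&=\Lambda\,\big(v_0-(S+\eps u^{-3})p\big)+\nu\cN+\tfrac12\nu_1u^4F_{uu},\\
\Lambda&=u^2\big(pF_{uu}+uF_{um}+F_{ux}-F_m\big),\\
\cN&=u^2\big(\tfrac38puF_{um}+\tfrac98pF_m-\tfrac98pF_{ux}+\tfrac12u^2F_{mm}\big).
\end{aligned}
\end{equation}
The terms $\nu u^2p^2F_{uu}$ from the Stratonovich correction and from the quadratic variation have cancelled.

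Let $\tilde m>0$ differ from $m$ by a constant, and let $y>0$ differ from $x$ by a constant. Put
\[
q=\frac{u^2}{\tilde m},\quad\eta=Dq=q(2p-q),\qquad w=\frac uy,\quad e=p-w,\quad\xi=Dw=we .
\]
On a wedge with its tip at $\tilde m=y=0$ we have $q=2p=2w$ and $r=\eta=\xi=0$. Differentiation verifies
\begin{equation}\label{eq:ids}
\begin{aligned}
pv_0&=DJ_p-r^2,&J_p&=pr-\tfrac13p^3,\\
qv_0&=DJ_q+\tfrac12\eta^2-\tfrac32r\eta,&J_q&=qr-\tfrac14q\eta-\tfrac1{12}q^3,\\
wv_0&=DJ_w+2\xi^2-2r\xi,&J_w&=wr-w\xi-\tfrac13w^3 .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:Q}
(p-\tfrac23q)v_0=D\big((p-\tfrac23q)r+\Pi\big)-\cQ,
\end{equation}
where
\[
\Pi=-\tfrac13p^3+\tfrac13pq^2-\tfrac19q^3,\qquad\cQ=r^2-r\eta+\tfrac13\eta^2\ge\tfrac1{20}(r^2+\eta^2).
\]

\section{Passage to the limit $\delta\to0$}\label{sec:exist}

We define approximate contact points by $m(t,s_-^\delta)=3\delta$ and $m(t,s_+^\delta)=M_\delta-3\delta$. The interval $[s_+^\delta-1,s_-^\delta]=\{|m|\le3\delta\}$ is called the \emph{gap}. The initial dry interval carries mass at most $2\delta$, so $s_\pm^\delta(0)\in(x_-,x_+)$ and $s_\pm^\delta(0)\to x_\pm$.

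Fix a compact interval $I_0\subset(x_-,x_+)$ of positive length. We may assume that the exponent $b$ in (A2) is at most the constant $b_0\le\frac14$ of Proposition~\ref{prop:ent} below. Let $\tau_\delta$ be the first time at which the gap has length $\delta^{b/8}$ or one of the points $s_\pm^\delta$ reaches $I_0$. We stop $s_\pm^\delta$ at $\tau_\delta$ and define $\cO^\delta(t)$ from $s_\pm^\delta$ and $\tau_\delta$ as in Definition~\ref{def:sol}.

\begin{theorem}\label{thm:exist}
Assume (A1), (A2) and $S\ge0$. Every sequence $\delta\to0$ has a subsequence along which $(m^\delta,s_\pm^\delta,\tau_\delta,(B_k))$ converges in law to a droplet solution. In particular, $\supp u(t)=[s_-(t),s_+(t)]+\Z$ for all $t$, with continuous and monotone $s_\pm$.
\end{theorem}

The proof is completed in Section~\ref{sec:proof1}. The reflection $x\mapsto-x$, $m\mapsto M_\delta-m$ preserves the form of the equation. We therefore write most arguments for the left contact point only.

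\subsection{Mass-weighted entropy estimate}
We first observe that the film is thin in the gap:
\begin{equation}\label{eq:gap}
\sup_{\{|m|\le4\delta\}}u^6\le C\delta^3(1+A)\qquad\text{for }t\le\tau_\delta .
\end{equation}
Indeed, the gap has mass $6\delta$ and length at least $\delta^{1/2}$, so $u\le6\delta^{1/2}$ somewhere in it. Moreover $\int|\partial_mu^{3/2}|^4dm=(\frac32)^4\int p^4d\mu$. Hence $u^{3/2}$ oscillates by at most $C\delta^{3/4}A^{1/4}$ on $\{|m|\le4\delta\}$.

\begin{proposition}\label{prop:ent}
There is a universal $b_0>0$ with the following property. Let $0<\beta\le b_0$, and let $\zeta,\chi$ be smooth functions with values in $[0,1]$.
\begin{itemize}
\item[(I)] If $\zeta$ is periodic, then $F=\zeta^8u^{-\beta}$ satisfies
\[
d\int_\T F\,dx+c\int_\T F(r^2+p^4+u^8)\,d\mu\,dt\le C(1+\cR)\,dt+d\cM .
\]
\item[(II)] Let $\zeta=1$ near $-\infty$ and $\zeta=0$ to the right of $I_0$. Let $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[4,\infty)$. Then, with $q=u^2/m$ and for $t\le\tau_\delta$, the function $F=\zeta(x)^8\chi(m/\delta)^8m^{2\beta/3}u^{-\beta}$ satisfies
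\[
d\int_\R F\,dx+c\int_\R F(r^2+p^4+q^4)\,d\mu\,dt\le C\big(1+\cR+\delta^{\beta/6}A\big)\,dt+d\cM .
\]
\end{itemize}
The constants depend on $\zeta$ and $\chi$ only through their $C^2$-norms.
\end{proposition}

\begin{proof}
We begin with (II). The support of $F$ has length at most one, and $m\le2M$ on it. Put $z=u/\zeta+\mathbf 1_{\{m\le4\delta\}}\,q/\chi$. Then $\Lambda=\beta(1+\beta)F(p-\frac23q)+\Lambda_1$, where
\[
|\Lambda_1|+|DF+\beta F(p-\tfrac23q)|\le CFz,\qquad|D\Lambda_1|\le CFz(|p|+q+z).
\]
Using \eqref{eq:Q} and $\Lambda_1v_0\simeq-r(D\Lambda_1+p\Lambda_1)$, we obtain
\begin{align*}
\Lambda v_0\preceq{}&-\beta(1+\beta)F\Big[\cQ-\beta(p-\tfrac23q)^2r-\beta(p-\tfrac23q)\Pi\Big]\\
&+CFz(|p|+q+z)(|r|+p^2+q^2).
\end{align*}
The quartic form $\eta^2$ vanishes only on the lines $q=0$ and $q=2p$. On these lines the quartic form $-(p-\frac23q)\Pi$ equals $p^4/3$ and $p^4/27$, respectively. By homogeneity there are universal $K,c>0$ with
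\[
K\eta^2-(p-\tfrac23q)\Pi\ge c(p^4+q^4).
\]
Also $\beta(p-\frac23q)^2|r|\le\frac1{40}r^2+C\beta^2(p^4+q^4)$. So for $\beta\le b_0$ the square bracket is at least $cr^2+c\beta(p^4+q^4)$.

The other terms in \eqref{eq:ito} satisfy
\[
-p\Lambda\le CF(q^2+z^2),\qquad|\cN|+u^4F_{uu}\le CF(q+z)(|p|+q+z).
\]
We have $\eps\int u^{-3}F(q^2+z^2)\,d\mu\le C\cR$, because $m\ge2\delta$ on the support of $F$. Young's inequality now gives
\[
\int\cL F\,d\mu\le-c\int F(r^2+p^4+q^4)\,d\mu+C\int F\big(q^{4/3}+z^{4/3}+z^4\big)d\mu+C\cR .
\]
Since $d\mu=dm/u^2$ and $u^2=qm$,
\begin{equation}\label{eq:massmeasure}
Fq^j\,d\mu=\zeta^8\chi^8\,q^{\,j-1-\beta/2}\;m^{\beta/6-1}\,dm .
\end{equation}
The measure $m^{\beta/6-1}dm$ is finite on $(0,2M)$. Hence $\int Fq^{4/3}d\mu\le\gamma\int Fq^4d\mu+C_\gamma$. By \eqref{eq:massmeasure} and \eqref{eq:gap}, the second summand of $z$ contributes at most $C\delta^{\beta/6}(1+A)$. For the first summand we use
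\begin{equation}\label{eq:zeta}
\zeta^8(u/\zeta)^j\le\gamma\zeta^8u^8+C_\gamma u^{4/3}\qquad(j=\tfrac43,4),
\end{equation}
together with $u^8\le Cq^4$ and $\int u^{4/3-\beta}d\mu=\int u^{1/3-\beta}dx\le C$. This proves (II).

For (I) we repeat the computation with $q=0$ and $z=u/\zeta$. To absorb the term $\gamma\zeta^8u^8$ from \eqref{eq:zeta} we need
\[
\int\zeta^8u^{7-\beta}dx\le C\int\zeta^8u^{-1-\beta}u_x^4\,dx+C .
\]
Write $u=M_\delta+f_x$ with $f$ periodic and $|f|\le M_\delta$, and integrate by parts. This bounds the left-hand side by $C\int(\zeta^8u^{5-\beta}|u_x|+\zeta^7u^{6-\beta})\,dx$, and Young's inequality finishes the proof.
\end{proof}

\subsection{Interior estimates}
A region that is wet at some time stays wet, and the film has finite energy there at all later times.

\begin{lemma}\label{lem:int}
Let $0<\beta\le b_0$, $h>0$, and let $\theta\le T$ be a stopping time. Let $I$ be an interval or all of $\T$, and let $I'$ be $I$ shortened by a fixed amount at each end. Let $\mathcal A$ be an event. Both $I$ and $\mathcal A$ may depend on $\delta$ and on the past at time $\theta$. If $\mathbf 1_{\mathcal A}\int_Iu^{-\beta}(\theta)\,dx=O_\PP(1)$, then
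\begin{equation}\label{eq:Z}
\mathbf 1_{\mathcal A}\Big(\sup_{[\theta,T]}\int_{I'}u^{-\beta}+\int_\theta^T\!\!\int_{I'}u_x^2+\sup_{[\theta+h,T]}\int_{I'}u_x^2+\int_{\theta+h}^T\int_{I'}u^3\fp_x^2\Big)=O_\PP(1).
\end{equation}
If $\theta=0$, one may take $h=0$.
\end{lemma}

\begin{proof}
Take $\zeta$ supported in $I$ with $\zeta=1$ on $I'$, and work on $\mathcal A$. Put $\mathcal D=\int\zeta^8u^{-\beta}(r^2+p^4+u^8)\,d\mu$. Proposition~\ref{prop:ent}(I) and Lemma~\ref{lem:dom} bound $\sup\int\zeta^8u^{-\beta}$ and $\int_\theta^T\mathcal D\,dt$ in probability. Let $E_\zeta$ be the local energy of Lemma~\ref{lem:energy}. Since $u_x^2\le u^{-1-\beta}u_x^4+u^{1+\beta}$, we have $E_\zeta\le C(1+\mathcal D+\cR)$. By \eqref{eq:sup}, $\zeta^{60}u^\beta(1+u^2)\le C(1+E_\zeta)$. Lemma~\ref{lem:energy} therefore gives
\[
d\log(1+E_\zeta)+\frac1{2(1+E_\zeta)}\int\zeta^{72}u^3\fp_x^2\,dx\,dt\le C(1+\mathcal D+\cR)\,dt+d\cM .
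\]
Multiply by $\min\{1,(t-\theta)/h\}$, use $\log(1+E_\zeta)\le E_\zeta$, and apply Lemma~\ref{lem:dom}. For $\theta=0$ no cut-off in time is needed, because $E_\zeta(0)\le C$.
\end{proof}

\subsection{Compactness}
Put $b_1=b/4$ and $b_2=b/32$. Let $\underline s^\delta$ be the running minimum of $s_-^\delta$, and $\overline s^\delta$ the running maximum of $s_+^\delta$.

\begin{lemma}\label{lem:edges}
Let $T>0$.
\begin{itemize}
\item[(a)] With $C$ independent of $T$ and $N$,
\[
\limsup_{\delta\to0}\PP\Big(\sup_{t\le T\wedge\tau_\delta}\int_{s_-^\delta}^{s_+^\delta}u^{-b_1}dx>N\Big)\le\frac{C(1+T)}N .
\]
\item[(b)] The probability that $s_-^\delta$ or $s_+^\delta$ reaches $I_0$ before time $T$ tends to zero. The processes $s_\pm^\delta$ are tight in $C[0,T]$, and
\[
\sup_{[0,T]}\big(|s_-^\delta-\underline s^\delta|+|s_+^\delta-\overline s^\delta|\big)=o_\PP(1).
\]
\item[(c)] $\sup_{t\le T}\int_{\cO^\delta(t)\cap[0,1]}u^{-b_2}dx+\int_0^T\|u\|_{H^1(\T)}^2dt=O_\PP(1)$.
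\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Proposition~\ref{prop:ent}(II) with $\beta=b$, with $\chi=1$ on $[3,\infty)$, and with $\zeta=1$ up to the midpoint of $I_0$. The initial value of $\cF=\int F\,dx$ is bounded by (A2). Lemmas~\ref{lem:crude} and \ref{lem:dom} give the asserted tail bound for $\sup\cF$ and for the time integral of the dissipation. Let $0\le\beta'\le b/4$. On any set where $\zeta=\chi=1$, H\"older's inequality in the variable $m$ yields
\begin{equation}\label{eq:holder}
\int u^{-\beta'}dx=\int u^{-1-\beta'}dm\le\cF^{\frac{1+\beta'}{1+b}}\Big(\int_0^{2M}m^{-\frac{2b(1+\beta')}{3(b-\beta')}}dm\Big)^{\frac{b-\beta'}{1+b}}\le C\cF^{\frac{1+\beta'}{1+b}} .
\end{equation}
The exponent of $1/m$ is at most $\frac89(1+\beta')<1$. Adding the reflected estimate proves (a).

(b) We shall use that, by H\"older's inequality,
\begin{equation}\label{eq:small}
|G|\le\Big(\int_Gu^{-b_1}\Big)^{\frac1{1+b_1}}\Big(\int_Gu\Big)^{\frac{b_1}{1+b_1}}\qquad\text{for measurable }G .
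\end{equation}

\emph{No retreat.} Suppose that $I\subset[s_-^\delta,s_+^\delta]$ at a stopping time $\theta\le\tau_\delta$. By (a), Lemma~\ref{lem:int} and \eqref{eq:small}, at all later times the gap meets $I'$ in a set of measure $O_\PP(\delta^{b_1/(1+b_1)})$. Up to time $\tau_\delta$ the gap is an interval of the much larger length $\delta^{b_1/2}$ or more. So, with probability tending to one, it stays away from any interval at a fixed distance from the ends of $I'$. Taking $\theta=0$ proves the first claim.

\emph{No jumps.} Fix a small $\Delta>0$. Let $\theta_j$ be the first time at which $s_-^\delta=s_-^\delta(0)-j\Delta$. At most $1+1/\Delta$ of these times are finite. Start Proposition~\ref{prop:ent}(II) at $\theta_j$, with $\beta=b_1/2$, with $\chi=0$ on $(-\infty,3]$, and with $\zeta$ dropping from one to zero on $[s_-^\delta(\theta_j),s_-^\delta(\theta_j)+h]$. Call the functional $\cF'$, and consider the event that the supremum in (a) is at most $N$. By the Cauchy--Schwarz inequality, $\cF'(\theta_j)\le C(Nh)^{1/2}$.

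At time $\theta_{j+1}$ there is an interval of length $\Delta$ on which $\zeta=1$ and $m\ge3\delta$. By \eqref{eq:small}, the part where $m\le4\delta$ has length $o(1)$. Applying \eqref{eq:holder} to the rest, with $\beta'=0$ and $b_1/2$ in place of $b$, gives $\cF'(\theta_{j+1})\ge c\Delta^2$. By Lemma~\ref{lem:dom}, the probability that the above event occurs and $\theta_{j+1}\le\min\{T,\theta_j+t\}$ is at most
\[
C\Delta^{-2}\big((Nh)^{1/2}+C_ht\big)+o(1).
\]
Choose first $N$, then $h$, then $t$. It follows that $\underline s^\delta$ is tight in $C[0,T]$. The no-retreat property at the times $\theta_j$ shows that $s_-^\delta-\underline s^\delta\le3\Delta$ with probability tending to one.

(c) Let $t\le\tau_\delta$, and let $F$ be as in the proof of (a). Where $\zeta=\chi=1$ we have $u_x^2\,dx\le(Fp^4+u^2/F)\,d\mu$. Moreover $(u^2/F)\,d\mu=q^{b/2}m^{-b/6}dm$, so \eqref{eq:massmeasure} bounds its integral by $C+C\int Fq^4d\mu$. In the gap, $\int u_x^2\,dx\le(6\delta A)^{1/2}$. Together with (a), this proves (c) up to time $\tau_\delta$.

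By (b), we may assume that the gap has length $\delta^{b/8}$ at time $\tau_\delta$. Then
\[
\int_{\text{gap}}u^{-b_2}dx\le\delta^{b/16}\Big(\int_\T u^{-1}\Big)^{b_2}=O_\PP(\delta^{b/32}).
\]
So Lemma~\ref{lem:int} applies with $\theta=\tau_\delta\wedge T$ and $I=\T$ on the event $\{\tau_\delta\le T\}$.
\end{proof}

\begin{lemma}\label{lem:tight}
The processes $m^\delta$ are tight in $C([0,T];L^1(0,1))$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:int} with $\theta=h=0$ bounds $u$ in $L^\infty$ and the flux $uv$ in $L^2$ on $[0,T]\times I_0$. Testing \eqref{eq:m} with a function supported in $I_0$, and using the monotonicity of $m$, shows that $\sup_{[0,T]\times[0,1]}|m|=O_\PP(1)$. Bounded sets of monotone functions are precompact in $L^1$, so it remains to prove equicontinuity.

Fix $\Delta>0$. By Lemma~\ref{lem:edges} there is $h>0$ such that, with probability at least $1-\Delta$ for small $\delta$, the points $s_\pm^\delta$ move by less than $\Delta$ in any time interval of length $3h$. Apply Lemma~\ref{lem:int} with $\theta=jh$ and $\beta=b_2$ to $\cO^\delta(jh)$, and let $I_j'$ be this set shortened by $\Delta$. The same bounds for $u$ and $uv$ then hold on $I_j'$ during $[(j+1)h,(j+3)h]$, and during $[0,3h]$ if $j=0$.

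By \eqref{eq:m}, the processes $\int m\psi\,dx$ with $\supp\psi\subset I_j'$ are equicontinuous in probability on these time intervals. Finitely many test functions determine a bounded monotone function up to a small error in $L^1$. The rest of a period consists of points that stay in the gap, where $|m|\le3\delta$, and a set of measure at most $C\Delta$. Since $\Delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{sec:proof1}
Consider the processes $m^\delta$, $s_\pm^\delta$, $t\wedge\tau_\delta$ and $B_k$. Add the random variables in Lemma~\ref{lem:edges}(c) for $T\in\mathbb N$. Add also the variables \eqref{eq:Z} with $\beta=b_2$ and $\mathcal A=\{\bar I\subset\cO^\delta(\theta)\}$, for all rational choices of $\theta,h,T,I,I'$. This countable family is tight in a Polish space. By Skorokhod's theorem, a subsequence converges almost surely on a new probability space.

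We use the augmented filtration generated by the limits $m$, $s_\pm$, $t\wedge\tau$ and $B_k$. The increments of the $B_k$ are independent of the past of these processes for every $\delta$, and hence also in the limit. Properties (1) and (2) of Definition~\ref{def:sol} follow from Lemma~\ref{lem:edges} and the definition of $s_\pm^\delta$.

The set $\cO$ is open in $[0,\infty)\times\R$. So every compact rectangle in $\cO$ is covered by finitely many sets $[\theta+h,T]\times I'$ with $\bar I\subset\cO(\theta)$, where $h=0$ is allowed if $\theta=0$. On these sets the quantities in \eqref{eq:Z} are almost surely bounded along the sequence. Interpolating the bound in $L^\infty_tH^1_x$ with the convergence of $m^\delta$ shows that $u^\delta\to u$ locally uniformly in $\cO$. Fatou's lemma gives $u(t)^{-b_2}\in L^1_{loc}(\cO(t))$ for every $t$.

The functions $G^\delta=-(u^\delta)^{3/2}\fp^\delta_x$ are bounded in $L^2_{loc}(\cO)$. On compact subsets of $\{u>0\}\cap\cO$ the $\eps$-term in $\fp^\delta_x$ tends to zero, so $G^\delta\rightharpoonup u^{3/2}u_{xxx}$ there. This proves (3). On $\{u=0\}\cap\cO$ the flux $(u^\delta)^{3/2}G^\delta$ tends to zero in $L^2_{loc}$. Also $u^\delta u_x^\delta\rightharpoonup uu_x$. Hence the drift in \eqref{eq:m} converges to the drift in (4).

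It remains to identify the stochastic integral. The bound in $L^2_tH^1_x$ and the convergence of $m^\delta$ give $u^\delta\to u$ in $L^1(0,T;L^\infty(\T))$. By conservation of mass,
\[
\|(u^\delta)^{3/2}-u^{3/2}\|_{L^1}^2\le C\|u^\delta-u\|_{L^\infty}.
\]
So the integrands $(\int\sigma_k(u^\delta)^{3/2}\psi\,dx)_k$ converge in $L^2(0,T;\ell^2)$. If integrands converge in this sense and the driving Brownian motions converge uniformly, both in probability, then the stochastic integrals converge in probability in $L^2(0,T)$ \cite[Lemma~2.1]{DGT}. This gives (4) for almost all $t_1,t$, and for all of them by continuity. \qed

\section{Motion of the contact line}\label{sec:spread}

\begin{theorem}\label{thm:spread}
There is a universal constant $K_0$ with the following property. Assume (A1), (A2), $S>0$ and
\[
S\ge K_0\sum_k(1+4\pi^2k^2)\lambda_k^2 .
\]
Then every limit in Theorem~\ref{thm:exist} satisfies
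\[
\PP\big(s_+(T)-s_-(T)<1\big)\le C\,\frac{\log T}T\qquad\text{for all }T\ge2,
\]
where $C$ depends on $u_0$, $S$ and the noise. In particular, $\supp u(t)=\T$ after an almost surely finite time.
\end{theorem}

The hypothesis says that $S\ge K_0(\nu+\nu_1)$. We construct a functional that is bounded below and decreases at a fixed rate as long as a dry interval remains. It can increase only when a contact point moves, and then by a bounded amount per unit length.

Let $\theta_\delta$ be the minimum of $\tau_\delta$ and the first time at which $\overline s^\delta-\underline s^\delta\ge1-\delta^{b/8}$ or $\max u\ge\delta^{-1/16}$. For $t\le\theta_\delta$ and $\underline s^\delta(t)<x\le\max I_0$ we put
\[
y=x-\underline s^\delta(t),\qquad\tilde m=m+4\delta,\qquad\Theta=\tilde m/y^2,
\]
and use the corresponding $q,\eta,w,e,\xi$. Then $y<1$ and $\delta\le\tilde m\le2M$, and $|m|\le3\delta$ at $y=0$. With parameters $\kappa\in(0,1]$ and $\ell_0\gg1$, let
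\[
\ell=\ell_0+\log\frac1y,\qquad\omega=\Big(\frac\ell{\ell_0}\Big)^{-5/4},\qquad\vartheta=\frac\kappa{3-\kappa}\sqrt{2S\ell},
\]
so that $D\ell=-w$. The integrand of our functional is $F=F^A+\kappa F^B$, where
\begin{equation}\label{eq:F}
F^A=\omega\log\Big(1+\frac{\vartheta y}u\Big),\qquad F^B=\omega\big(\tfrac23\log\tilde m-\log u\big).
\end{equation}

\subsection{A pointwise dissipation inequality}
We regard the following quantities as functions of $(\ell,w)$:
\begin{gather*}
\rho=\frac w{\vartheta+w},\qquad Q=\omega(1-\rho),\qquad Q_1=(1+\rho)Q,\qquad Q_2=Q+Q_\ell,\qquad\hat Q=Q+\kappa\omega,\\
\Phi=\int_0^ww^2Q\,dw,\qquad\Phi_2=\int_0^w(2+\rho)Q\,dw .
\end{gather*}
Let $\cL_0$ be the operator $\cL$ without its $\eps$-term, with $\underline s^\delta$ held fixed.

\begin{lemma}\label{lem:point}
There are universal $K_0,c>0$ such that, for $S\ge K_0(\nu+\nu_1)$, $S>0$ and $\ell_0\ge\ell_0(\kappa)$,
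\begin{equation}\label{eq:point}
\cL_0F\le DJ-c\big(S\hat Q(e^2+w^2)+\kappa\omega r^2\big).
\end{equation}
Here
\begin{equation}\label{eq:J}
J=Q_1(J_p-J_w)+Q_2J_w+\tfrac13w^3Q-\Phi-S\Phi_2+\kappa J^B,
\end{equation}
and, with $C$ depending only on $S$,
\begin{equation}\label{eq:Jbound}
|J|+|J^B|\le C\omega\big[(|p|+q+w)(|r|+p^2+q^2+w^2+1)+\Theta^3\big].
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof are universal. Put $a=w/(2\Theta)$. Then $q=2aw$ and $D\Theta=2w\Theta(a-1)$. Hence
\[
\Upsilon:=wq^3-8w^4-32D(\Theta^3)=64w\Theta^3\big(a^6-a^3-3(a-1)\big)\ge0,
\]
because $a^6-a^3\ge a^3-1\ge3(a-1)$. Distinguishing the cases $a\le\frac12$, $\frac12\le a\le2$ and $a\ge2$, we also find $wq^3+w\Theta^3\le C(\Upsilon+w^4)$. We write $\cE$ for any term bounded by
\[
\frac{C\omega}\ell\Big(S(e^2+w^2)+\frac{\xi^2+w^4+\Upsilon}\ell\Big).
\]

\emph{Step 1: the part $F^A$.} We have $uF^A_u=-Q$, so $\Lambda^A=Qp-DQ=Q_1e+Q_2w$. Moreover
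\[
DQ=-\rho Qe-wQ_\ell,\qquad DQ_1=-2\rho^2Qe-w\partial_\ell Q_1,\qquad J_p-J_w=er-we^2-\tfrac13e^3 .
\]
Each $\ell$-derivative of $Q$, $Q_1$ or $wQ_w$ gains a factor $1/\ell$. From \eqref{eq:ids} we obtain
\[
\Lambda^Av_0=D\big(Q_1(J_p-J_w)+Q_2J_w\big)-Q\cQ^A+\tfrac13w^3DQ+R,
\]
where
\begin{align*}
\cQ^A&=(1+\rho)r^2-3\rho r\xi+3\rho\xi^2-2\rho^2e^2(r-\xi)+\tfrac23\rho^2e^4,\\
|R|&\le C\ell^{-1}Qw(|e|+w)(|r|+|\xi|+e^2)+C\ell^{-2}Qw^4 .
\end{align*}
Completing the square and using $\rho^2\le\rho\le1$ gives
\[
\cQ^A\ge\tfrac23\rho^2\big(e^2-\tfrac32(r-\xi)\big)^2+\tfrac12r^2+\tfrac32\rho\xi^2\ge c\rho^2(|r|+|\xi|+e^2)^2 .
\]
Since $w/\rho=w+\vartheta$ and $\vartheta^2\le S\ell$, Young's inequality yields $|R|\le Q\cQ^A+\cE$. Furthermore $\frac13w^3DQ=D(\frac13w^3Q-\Phi)-w\Phi_\ell$.

For the second-order term we have
\[
p\Lambda^A=Qw^2+Q_1e^2+(2+\rho)Q\xi+Q_\ell wp,\qquad(2+\rho)Q\xi=D\Phi_2+w\partial_\ell\Phi_2 ,
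\]
with $|\partial_\ell\Phi_2|\le C\omega w/\ell$. Finally, $|\cN^A|+u^4F^A_{uu}\le CQ(e^2+w^2)$, because $u\le w$. Altogether,
\begin{equation}\label{eq:A}
\cL_0F^A\preceq-w\Phi_\ell-SQ(w^2+e^2)+C(\nu+\nu_1)Q(e^2+w^2)+\cE .
\end{equation}
The flux is the part of \eqref{eq:J} without $J^B$.

\emph{Step 2: the part $F^B$.} Here $\Lambda^B=\omega(p-\frac23q)+\omega_\ell w$. By \eqref{eq:ids} and \eqref{eq:Q},
\[
\Lambda^Bv_0\simeq-\omega\cQ+\omega_\ell\big(wJ_p-\tfrac23wJ_q+2\xi^2-2r\xi\big)+\omega_{\ell\ell}wJ_w .
\]
Insert the identity $wp^3=\xi^2+w^4-2wpr+D(wp^2+\frac23w^3)$. Modulo $\simeq$, the last two terms become
\[
\omega_\ell\big(\tfrac53\xi^2-\tfrac13w^4+\tfrac1{18}wq^3\big)
\]
plus an error bounded by
\[
C\ell^{-1}\omega(w^2+|\xi|+wq)(|r|+|\eta|)+C\ell^{-2}\omega(w^4+\xi^2)\le\tfrac12\omega\cQ+\cE .
\]
Next insert $wq^3=8w^4+\Upsilon+32D(\Theta^3)$, and note that $\omega_\ell D(\Theta^3)\simeq\omega_{\ell\ell}w\Theta^3=\cE$.

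For the second-order term we use
\[
\tfrac23pq-p^2=\tfrac13(w^2+e^2)-\tfrac13(2p-q)^2+D\big(\tfrac23w-\tfrac13q\big).
\]
Moving $D$ onto $\omega$ produces a term of size $\ell^{-1}\omega w(w+q)$. Since $q\le2|p|+|2p-q|$, the negative square absorbs it up to an error $C\ell^{-1}\omega(e^2+w^2)$. Finally,
\[
\cN^B=\omega\big(\tfrac34pq-\tfrac13q^2\big)-\tfrac98\omega_\ell pw\le C\omega(e^2+w^2),\qquad u^4F^B_{uu}\le\omega w^2 .
\]
Altogether,
\begin{equation}\label{eq:B}
\begin{aligned}
\cL_0F^B\preceq{}&-\tfrac12\omega\cQ+\omega_\ell\big(\tfrac53\xi^2+\tfrac19w^4+\tfrac1{18}\Upsilon\big)+\tfrac13S\omega(w^2+e^2)\\
&+C(\nu+\nu_1)\omega(e^2+w^2)+\cE .
\end{aligned}
\end{equation}
The flux $J^B$ collected in this step satisfies \eqref{eq:Jbound}.

\emph{Step 3: the sum.} Put $h=w/\sqrt{S\ell}$ and
\[
\psi(h)=1-\rho-\frac\kappa3=\frac{3-\kappa}{3\sqrt2}\,(1-\rho)(\sqrt2-h),\qquad\Psi(h)=\int_0^hh^2\psi\,dh .
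\]
Here $1-\rho=\sqrt2\kappa/(\sqrt2\kappa+(3-\kappa)h)$. So $\psi$ is decreasing and changes sign at $h=\sqrt2$. In the sum of \eqref{eq:A} and $\kappa$ times \eqref{eq:B}, the terms $-w\Phi_\ell$, $\frac\kappa9\omega_\ell w^4$ and $-S\omega\psi w^2$ add up to
\[
-w\Big(\partial_\ell\big[\omega(S\ell)^{3/2}\Psi\big]+S\omega\psi w\Big)=-w\,\omega S\sqrt{S\ell}\;\cH,\qquad\cH=\tfrac14\Psi+h\psi\big(1-\tfrac12h^2\big).
\]
We claim that
\begin{equation}\label{eq:H}
\cH\ge c\big((1-\rho+\kappa)h+\kappa h^3\big).
\end{equation}
For $h\le1$ this follows from $\Psi\ge0$ and $\psi\ge c(1-\rho+\kappa)$. For $h\ge1$ we have $1-\rho\le C\kappa$. If $1\le h\le\sqrt2$, then $\cH\ge\frac14\Psi(1)\ge c\kappa$. If $h\ge\sqrt2$, the monotonicity of $\psi$ gives $\Psi(h)\ge\Psi(\sqrt2)+\frac13\psi(h)(h^3-2\sqrt2)$, and so
\[
\cH\ge\tfrac14\Psi(\sqrt2)+|\psi|\Big(\tfrac5{12}h^3-h+\tfrac{\sqrt2}6\Big).
\]
The last bracket vanishes at $\sqrt2$ and increases from there, and $|\psi|\ge c\kappa$ for $h\ge2$. This proves \eqref{eq:H}.

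The terms containing $e^2$ and $\xi^2$ add up to $-S\omega\psi e^2-\frac{25}{12}\kappa\omega\xi^2/\ell$. This is at most $-c(S\hat Qe^2+\kappa\omega\xi^2/\ell)$. Indeed, for $h\le1$ we have $\omega\psi\ge c\hat Q$. For $h\ge1$ we have $Se^2\le\xi^2/\ell$, $\psi\ge-\kappa/3$ and $\hat Q\le C\kappa\omega$. Therefore
\[
\cL_0F\preceq-c\Big(S\hat Q(e^2+w^2)+\kappa\omega r^2+\frac{\kappa\omega}\ell(\xi^2+w^4+\Upsilon)\Big)+C(\nu+\nu_1)\hat Q(e^2+w^2)+\cE .
\]
The noise term is absorbed if $K_0$ is large, and $\cE$ is absorbed if $\kappa\ell_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}
Let $\chi_0(x)$ decrease smoothly from one to zero on a compact interval $I_1$ in the interior of $I_0$. Let $\chi_1$ decrease smoothly from one to zero on $[\frac18,\frac14]$. Put $\chi=\chi_0(x)\chi_1(\ell/L)$, so that $y\ge\delta^{1/4}$ on the support of $\chi$. Define
\[
\cG=\int\chi F\,dx+\int\chi^+F^+dx .
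\]
The second integral is the mirror image of the first at the right contact point, with $1-\chi_0$ in place of $\chi_0$. We work on $[0,T\wedge\theta_\delta]$. The parameters $\kappa$ and $\ell_0$ are fixed in Steps~4 and~5.

\emph{Step 1: bounds on $\cG$.} We have $F\ge-u\tilde m^{-2/3}$, and $\int u\tilde m^{-2/3}dx\le3(2M)^{1/3}$. So $\cG\ge-C$. Also
\begin{equation}\label{eq:Fupper}
F\le C\omega\big(\log\ell+\log_+(1/u)\big),
\end{equation}
which gives $\cG(0)\le C$ by (A2).

\emph{Step 2: the moving origin.} The dependence of $y$ on time adds to It\^o's formula the term
\[
|d\underline s^\delta|\int\chi_0\,\partial_y(\chi_1F)\,dx .
\]
We have $0\le-\partial_\ell(\chi_1\omega)\le C\omega/\ell$ and $\partial_y\log(1+\vartheta y/u)\le1/y$. By \eqref{eq:Fupper},
\[
\partial_y(\chi_1F)\le\frac{C\omega}y\Big(1+\frac{\log_+(1/u)}\ell\Big).
\]
The measure $|d\underline s^\delta|$ is carried by times at which $\underline s^\delta=s_-^\delta$. Suppose that the supremum in Lemma~\ref{lem:edges}(a) is at most $T^2$. At those times, Jensen's inequality shows that the mean of $\log_+(1/u)$ over a dyadic interval in $y$ is at most $C(\ell+\log T)$. Since $\int\omega\,d\ell<\infty$ and $\underline s^\delta$ moves by less than one, the total contribution is at most $C\log T$.

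\emph{Step 3: the cut-off near the contact point.} For $\chi F$ we have $\Lambda=\chi(Q_1+\kappa\omega)p+O(w+q)$. Hence the $\eps$-term in \eqref{eq:ito} contributes at most $C\cR$. Put $S'=S+\frac98\nu$. Since $uF_u=-\hat Q$, Lemma~\ref{lem:point} gives
\begin{equation}\label{eq:cut}
\int\cL_0(\chi F)\,d\mu\le-c\int\chi\big(S\hat Q(e^2+w^2)+\kappa\omega r^2\big)d\mu-\int\chi_x\big(J+\hat Q(v_0-S'p)\big)dx .
\end{equation}
Consider the part of the last integral in which $\chi_1$ is differentiated. There $\omega\le CL^{-5/4}$ and $u|\chi_x|\le Cw/L$. Integrate $v_0=Dr-pr$ by parts and use \eqref{eq:Jbound}. This part is then bounded by
\begin{equation}\label{eq:micro}
CL^{-9/4}\int_{\{y\ge\delta^{1/4}\}}\big(r^2+p^4+q^4+w^4+w\Theta^3+w\big)d\mu .
\end{equation}
Here $\int w\,d\mu=\int dy/y\le L$.

Let $u_*$ be the value of $u$ at $y=0$. By \eqref{eq:gap}, $u_*^6\le C\delta^3(1+A)$. Hardy's inequality for $u^{3/2}$ in the variable $\tilde m$ gives
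\[
\int q^4d\mu=\int u^6\tilde m^{-4}d\tilde m\le CA+Cu_*^6\delta^{-3}\le C(1+A).
\]
Next, $u\le C(u_*+u_1)$ with $u_1=|u^{3/4}-u_*^{3/4}|^{4/3}$. Two more applications of Hardy's inequality give
\[
\int\Big(\int_0^yu_1\Big)^3y^{-7}dy\le C\int u_1^3y^{-4}dy\le CA .
\]
Since $\tilde m\le7\delta+\int_0^yu$, it follows that $\int(w^4+w\Theta^3)\,d\mu\le C(1+A)$ over $\{y\ge\delta^{1/4}\}$. So \eqref{eq:micro} is at most $CL^{-9/4}(L+A)$. By Lemma~\ref{lem:crude}, its time integral is $o_\PP(1)$.

\emph{Step 4: the cut-off in the bulk.} In this step the constants depend on $u_0$ and $S$, but not on $\kappa$ or $\ell_0$. On $I_0$ the variable $y$ is bounded below. Hence $w\le Cu$, $\Theta\le C$, $|\omega-1|\le C/\ell_0$ and $\rho\le C(u/\vartheta)^{1/4}$ there. Put $\epsilon_0=\ell_0^{-1}+\vartheta(\ell_0)^{-1/4}$, which tends to zero as $\ell_0\to\infty$ for fixed $\kappa$. From \eqref{eq:J} we read off
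\begin{align*}
|J-J_p+2Sw-\kappa J^B|&\le C\epsilon_0(1+u^{1/4})(|p|+u)(|r|+p^2+u^2+1),\\
|\hat Q-1-\kappa|&\le C\epsilon_0(1+u^{1/4}),\qquad|D\hat Q|\le C\epsilon_0(1+u^{1/4})(|p|+u).
\end{align*}
Now add the last integral in \eqref{eq:cut}, restricted to $I_1$, to its mirror image. The terms $J_p+(1+\kappa)(v_0-S'p)$ are odd under reflection and cancel. The term $-2Sw$ contributes $2S\int\chi_0'w\,dx\le0$, and likewise for its mirror image. After integrating $v_0$ by parts, what remains is bounded by
\begin{multline*}
C\int_{I_1}\Big[\epsilon_0(1+u^{1/4})(|p|+u+1)(|r|+p^2+u^2+1)\\
+\kappa(|p|+q+u+1)(|r|+p^2+q^2+u^2+1)\Big]dx
\end{multline*}
and the same expression with the mirror image of $q$. By Young's inequality and Lemma~\ref{lem:GN}, this is at most
\[
(\kappa+\epsilon_0)\Big(\gamma\int_{I_0}r^2d\mu+C_\gamma\Big).
\]
On $I_0$ we have $\chi+\chi^+=1$ and $\omega\ge\frac12$. Let $c$ be the constant in \eqref{eq:cut}. Choose $\gamma=c/4$, then $\kappa$ with $2\kappa C_\gamma\le cSM/16$, and then $\ell_0$ with $\epsilon_0\le\kappa$. The term containing $r^2$ is absorbed, and the bulk contributes at most $cSM/16$.

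\emph{Step 5: a lower bound for the dissipation.} Let $\Gamma$ be the sum of $\int\chi\hat Q(e^2+w^2)\,d\mu$ and its mirror image. We claim that $\Gamma\ge M/8$ if $\ell_0$ is large and $\delta$ is small. Let $\Gamma_0$ be defined like $\Gamma$, with $\omega$ in place of $\hat Q$. Then $\Gamma\ge\kappa\Gamma_0$, so we may assume $\Gamma_0\le M/\kappa$.

Let $I_2$ be the part of $(\underline s^\delta,\overline s^\delta)$ at distance at least $\ell_0^{-1/4}$ from both ends. On $I_2$ we have $\omega\ge\frac12$, and so $\int_{I_2}u_x^2/u\,dx\le C\Gamma_0$. Hence $u\le C/\kappa$ and $w\le C\ell_0^{1/4}/\kappa\le\vartheta$ on $I_2$. This gives $Q\ge\frac14$ there. Since $w^2d\mu\ge u\,dx$, we get $\Gamma\ge\frac14\int_{I_2}u\,dx$.

The mass outside $I_2$ is small. The region $e^{\ell_0}\delta^{1/8}\le y\le\ell_0^{-1/4}$ carries at most $\Gamma_0\sup y^2/\omega\le C\kappa^{-1}\ell_0^{-1/2}$. The region $0\le y\le e^{\ell_0}\delta^{1/8}$ carries at most $e^{\ell_0}\delta^{1/16}$, because $t\le\theta_\delta$. The interval $[\overline s^\delta-1,\underline s^\delta]$ carries at most $6\delta$. This proves the claim.

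\emph{Step 6: conclusion.} Steps 2--5 show that
\[
\cG(t)+\tfrac1{16}cSM\,t\le\cG(0)+V(t)+\cM(t)\qquad\text{for }t\le T\wedge\theta_\delta ,
\]
where $V$ is continuous, adapted and nondecreasing. On the event considered in Step~2 we have $V(T\wedge\theta_\delta)\le C\log T+o_\PP(1)$. By Lemma~\ref{lem:edges}(a), that event fails with probability at most $C/T+o(1)$. Step~1 and Lemma~\ref{lem:dom} now give
\[
\limsup_{\delta\to0}\PP(\theta_\delta\ge T)\le C\,\frac{\log T}T .
\]
Suppose that $s_+(T)-s_-(T)<1$. Then $\tau>T$. So, for small $\delta$ along the converging sequence, $\tau_\delta>T$ and $\overline s^\delta(T)-\underline s^\delta(T)<1-\delta^{b/8}$. The last assertion of Lemma~\ref{lem:crude} and Fatou's lemma complete the proof. \qed

\appendix

\section{Auxiliary results}\label{app:aux}

The first lemma is a form of Lenglart's domination inequality.

\begin{lemma}\label{lem:dom}
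Let $X\ge0$ be continuous and adapted. Let $U,V$ be continuous, adapted and nondecreasing, with $U(0)=V(0)=\cM(0)=0$. Suppose that $X+U\le X(0)+V+\cM$ up to a bounded stopping time $\theta$. Then, for all $K,N>0$,
\[
\PP\Big(\sup_{[0,\theta]}(X+U)\ge N\Big)\le\frac KN+\PP\big(X(0)+V(\theta)\ge K\big).
\]
\end{lemma}

\begin{proof}
Stop at $\theta$ or when $X(0)+V$ first reaches $K$. On $\{X(0)<K\}$, the stopped process $K+\cM$ is a nonnegative local martingale that dominates $X+U$. Apply the maximal inequality for nonnegative supermartingales.
\end{proof}

\begin{lemma}\label{lem:GN}
Let $I_1$ be a compact interval in the interior of $I_0$. Let $u>0$ be smooth with $\int_{I_0}u\le2M$, and let $q=u^2/\tilde m$, where $\tilde m>0$ and $\tilde m_x=u$. Then, for every $\gamma>0$,
\[
\int_{I_1}\big((1+u^{1/4})|p|^3+u^4+q^3\big)dx\le\gamma\int_{I_0}uu_{xx}^2\,dx+C_\gamma .
\]
\end{lemma}

\begin{proof}
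Take a cut-off $\zeta$ supported in $I_0$ with $\zeta=1$ on $I_1$. For $\alpha\in\{0,\frac14\}$ put $X=\int\zeta^9u^\alpha|p|^3dx$. Write $(1+\alpha)u^\alpha|p|^3=p|p|(u^{1+\alpha})_x$ and integrate by parts. Young's inequality gives
\[
X\le\gamma\int_{I_0}uu_{xx}^2\,dx+C_\gamma\int\zeta^6(1+u^4)\,dx .
\]
Writing one factor $u$ as the derivative of a bounded function, we also get
\[
\int\zeta^9u^{6+\alpha}dx\le C\int\big(\zeta^9u^{4+\alpha}|p|+\zeta^8u^{5+\alpha}\big)dx ,
\]
and hence $\int\zeta^9u^{6+\alpha}dx\le C(1+X)$. Therefore $\int\zeta^6u^4dx\le C(1+X)^{2/3}$, and this term can be absorbed. Finally, the identity $(uq^2)_x=5pq^2-2q^3$ gives $\int\zeta^9q^3dx\le C\int(\zeta^9|p|^3+\zeta^6u^3)\,dx$.
\end{proof}

\section{The approximate solutions}\label{app:approx}

We use the following consequence of the local well-posedness theorem and the blow-up criterion in \cite[Section~1.1]{AS}. Consider an equation
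\[
du+(f_1(u)u_{xxx})_x\,dt=(f_2(u)u_x)_x\,dt+\sum_k(\sigma_kf_3(u))_x\,dB_k
\]
on $\T$, with $f_1,f_2,f_3$ smooth on $(0,\infty)$, $f_1>0$, finitely many smooth $\sigma_k$, and a smooth positive initial datum. It has a unique maximal positive solution on a random interval $[0,\sigma)$, continuous in time with values in every $H^s(\T)$. Almost surely on $\{\sigma<\infty\}$, either $\|u\|_{H^1}$ is unbounded on $[0,\sigma)$ or $\inf u=0$. This applies to \eqref{eq:approx}.

\begin{lemma}\label{lem:energy}
Let $\zeta\in C^\infty(\T;[0,1])$ and $E_\zeta=\int\zeta^{72}(\frac12u_x^2+\frac\eps{12}u^{-3})\,dx$. Then
\begin{equation}\label{eq:sup}
\sup\zeta^{72}u^3\le C(1+E_\zeta),
\end{equation}
and for $t<\sigma$,
\begin{multline*}
dE_\zeta+\frac12\int\zeta^{72}u^3\fp_x^2\,dx\,dt\\
\le C\Big(\int\zeta^{68}(1+u^2)\big(uu_{xx}^2+u^{-1}u_x^4+u^3\big)dx+\cR\Big)dt+d\cM .
\end{multline*}
If $\zeta\equiv1$, the factor $1+u^2$ can be omitted.
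\end{lemma}

\begin{proof}
Put $Y=\sup\zeta^{36}u^{3/2}$. Integrating the derivative of $\zeta^{36}u^{3/2}$ and using conservation of mass gives $Y\le C(E_\zeta^{1/2}+Y^{1/3})$. This implies \eqref{eq:sup}.

With $\varphi=\zeta^{72}$, the first variation of $E_\zeta$ is $\varphi\fp-\varphi'u_x$. The flux $-u^3\fp_x$ contributes
\[
-\int\varphi u^3\fp_x^2\,dx-\int u^3\fp_x\big(\varphi'\fp-\varphi'u_{xx}-\varphi''u_x\big)dx .
\]
The second integral is absent if $\zeta\equiv1$. Otherwise it is bounded by half of the first plus $C\int\zeta^{68}u^3(u_{xx}^2+u_x^2)\,dx+C\cR$.

For the gradient part of $E_\zeta$, the porous-medium term and the It\^o term $\frac12\sum_k\int\varphi((\sigma_ku^{3/2})_{xx})^2dx$ are bounded by $C\int\zeta^{71}(uu_{xx}^2+u^{-1}u_x^4+u^3)\,dx$. Here (A1) is used. For the potential part, these two terms add up to
\[
-S\eps\int\varphi u^{-4}u_x^2\,dx+\eps\int\big(\tfrac18(S+\tfrac98\nu)\varphi''+\tfrac12\nu_1\varphi\big)u^{-2}dx\le C\cR . \qedhere
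\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
We first work on $[0,T\wedge\sigma)$. For $F=u^{-\beta}/\beta$ with $0<\beta\le1$, formulas \eqref{eq:ito} and \eqref{eq:ids} give
\[
\cL F\simeq-(1+\beta)u^{-\beta}\Big(r^2-\beta p^2r+\tfrac\beta3p^4+(S+\eps u^{-3})p^2-\tfrac12\nu_1u^2\Big).
\]
Here $r^2-\beta p^2r+\frac\beta3p^4\ge c(r^2+\beta p^4)$ and $\int u^{2-\beta}d\mu\le C$. Put
\[
H=\int u^{-1}dx,\qquad A'=\int u^{-1/L}(r^2+p^4)\,d\mu .
\]
Lemma~\ref{lem:dom} with $\beta=1$ and $\beta=1/L$ yields
\[
\sup H+\eps\iint u^{-5}u_x^2=O_\PP(\delta^{-1}),\qquad\int A'\,dt=O_\PP(L^2).
\]
These quantities are also almost surely finite for each fixed $\delta$.

Since $\sup_xu^{-4}\le C+CH\int u^{-5}u_x^2\,dx$, we obtain $\eps^2\iint u^{-5}=O_\PP(\delta^7)$. The Cauchy--Schwarz inequality then gives $\eps\iint u^{-3}=O_\PP(\delta^3)$ and $\eps\iint(u^{-2}+u^{-3})|u_x|=O_\PP(\delta^4)$. Hence $\int\cR\,dt=O_\PP(\delta)$.

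Let $E$ be $E_\zeta$ with $\zeta\equiv1$. Poincar\'e's inequality for $u^{3/4}$ gives $\int u^3dx\le C(1+A)$. So Lemma~\ref{lem:energy} yields
\begin{equation}\label{eq:Eglobal}
dE\le C\big(1+(\max u)^{1/L}A'+\cR\big)dt+d\cM .
\end{equation}
By \eqref{eq:sup}, $d\log(1+E)\le C(1+A'+\cR)\,dt+d\cM$. Thus $E$ is almost surely bounded on $[0,T\wedge\sigma)$. Moreover,
\[
\max u^{-1/2}\le C+\int u^{-3/2}|u_x|\,dx\le C+C\eps^{-1/2}E .
\]
The blow-up criterion now shows that $\sigma=\infty$.

Until $\max u$ reaches $\delta^{-1/16}$ we have $(\max u)^{1/L}\le2$, and \eqref{eq:Eglobal} gives $\sup E=O_\PP(L^2)$ up to that time. By \eqref{eq:sup}, this level is reached before $T$ with probability tending to zero. On the complementary event $A\le2A'$, which gives the bound for $A$.
\end{proof}

\end{document}
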